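\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{PreExample}[theorem]{Example}
\newenvironment{Example}{\begin{PreExample}}{\hfill$\square$\end{PreExample}}
\newenvironment{pr}{{\sc Proof:}}{\mbox{}\hfill$\Box$\par}
\numberwithin{equation}{section}

\newcommand{\defeq}{\triangleq}
\newcommand{\vo}{\boldsymbol{\omega}}
\newcommand{\vho}{\hat{\boldsymbol{\omega}}}
\newcommand{\Hconv}{\mathbf{H}_{\mathrm{conv}}}
\newcommand{\HQC}{\mathbf{H}_{\mathrm{QC}}^{(r)}}
\newcommand{\cone}{\mathcal{K}}
\newcommand{\setE}{\mathcal{E}}
\newcommand{\ms}{m_{\mathrm{s}}}
\newcommand{\wA}{w_{\mathrm{p}}^{\mathrm{AWGNC}}}
\newcommand{\wE}{w_{\mathrm{p}}^{\mathrm{BEC}}}
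\newcommand{\wS}{w_{\mathrm{p}}^{\mathrm{BSC}}}
\newcommand{\wM}{w_{\mathrm{max\text{-}frac}}}
\newcommand{\wmin}{w^{\mathrm{min}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dx}{\,\mathrm{d}x}

\title{A Short Proof of the Pseudo-Weight Bound\\
       for LDPC Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Smarandache, Pusane, Vontobel, and Costello showed that unwrapping a
  quasi-cyclic low-density parity-check (LDPC) code into a convolutional code
  cannot lower its minimum pseudo-weight. Their proof treats each channel
  separately, and for the binary symmetric channel it establishes a
  majorization relation by induction.

  In this paper we give one short argument for all of these channels and for
  the max-fractional weight. We draw a normalized pseudo-codeword as a
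  partition of the unit interval. Each weight is then a non-increasing
  function of the length of the piece that covers each point. Wrapping glues
  pieces together, so these lengths can only grow, and the theorem follows.
\end{abstract}

\noindent\textbf{Index terms} --- Convolutional codes, fundamental cone,
LDPC codes, pseudo-codewords, pseudo-weights, quasi-cyclic codes.

\section{Introduction}

The failures of linear programming decoding, and many of the failures of
iterative decoding, are caused by pseudo-codewords~\cite{Wiberg,FWK,VK}. The
harm done by a pseudo-codeword is measured by a pseudo-weight~\cite{FKKR,VK}.
There is one for the additive white Gaussian noise channel (AWGNC), one for the
binary erasure channel (BEC), and one for the binary symmetric channel (BSC).
All three are bounded from below by the max-fractional weight.

Tanner~\cite{Tanner} showed that the free distance of a non-trivial
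convolutional code obtained by unwrapping a quasi-cyclic (QC) code is at least
the minimum distance of the QC code. Smarandache, Pusane, Vontobel, and
Costello~\cite[Theorems~3.5 and~3.6]{SPVC} proved the counterpart for each of
the four weights $w$ above, namely
\begin{align*}
  \wmin\big(\HQC\big) \leq \wmin\big(\Hconv\big).
\end{align*}
They did so by showing that wrapping a pseudo-codeword never increases its
weight. The argument was later carried over to time-varying codes and graph
covers~\cite{PSVC}.

\subsection{A Motivating Example}

Our proof is contained in the following picture.

\begin{Example}\label{ex:picture}
  Take the pseudo-codeword
  \begin{align*}
    \vo(D) = \big(3D^2+D^3,\ \ 4D+D^2,\ \ 3+D+4D^2+D^3,\ \ 3+4D+D^2\big)
  \end{align*}
  of~\cite[Example~2.11]{SPVC}. Wrapping it modulo $X-1$ gives
  $\vho=(4,5,9,8)$. We lay the non-zero coefficients of each vector end to end.
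  \begin{center}
  \begin{tikzpicture}[x=0.45cm,y=0.55cm]
    \node at (-1,1.8) {$\vo$};
    \foreach \a/\b in {0/3,3/1,4/4,8/1,9/3,12/1,13/4,17/1,18/3,21/4,25/1}
      {\draw (\a,1.3) rectangle ++(\b,1); \node at (\a+\b/2,1.8) {$\b$};}
    \node at (-1,0.5) {$\vho$};
    \foreach \a/\b in {0/4,4/5,9/9,18/8}
      {\draw (\a,0) rectangle ++(\b,1); \node at (\a+\b/2,0.5) {$\b$};}
  \end{tikzpicture}
  \end{center}
  On every vertical line, the lower number is at least the upper one. We will
  see that this alone forces all four weights of $\vho$ to be at most those of
  $\vo$.
\end{Example}

\subsection{Goals and Outline}

The proof in~\cite{SPVC} is elementary, but it uses a different comparison for
each weight. Most of its length goes into the BSC, where both vectors are
sorted and their partial sums are compared by an induction with two cases. The
same induction is used by Cicalese, Gargano, and Vaccaro~\cite[Lemma~3]{CGV} to
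show that aggregating a distribution yields one that majorizes it. The
induction can be shortened, because the $k$ largest components of $\vo$ land in
at most $k$ components of $\vho$. One must then still pass from partial sums to
each weight, which for the AWGNC takes Schur-convexity or a separate estimate.

We prove the full theorem without majorization or induction. The two vectors
are compared once, pointwise, and the comparison says only that a piece of an
interval is no longer than the interval. Everything else needed about the
weights is a rewriting of their definitions (Lemma~\ref{lemma:layout}).

The pointwise comparison is familiar in information theory, where it proves
that $H(f(U))\leq H(U)$ for a discrete random variable $U$. It underlies the
information-spectrum order studied by Li~\cite{Li} and by Shkel and
Yadav~\cite{SY}, and the step functions used below are unsorted versions of the
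``sketches'' of Compton et al.~\cite{CKQGK}. Our integral for the BSC is
essentially the one with which Li extends majorization to information spectra.
What we add is the observation that all four weights can be read off one such
function, which makes the theorem immediate. No result of these papers, or
of~\cite{SPVC}, is used in the proof.

Sec.~\ref{sec:cone} describes the two fundamental cones and checks that
wrapping maps one into the other. Sec.~\ref{sec:weights} recalls the weights
and proves the theorem, and Sec.~\ref{sec:conclusions} concludes.

\subsection{Notation}

A vector $\vo(D)=\big(\omega_1(D),\ldots,\omega_L(D)\big)$ with
$\omega_\ell(D)=\sum_{t\geq0}\omega_{\ell,t}D^t$ is identified with its array
$\vo$ of real coefficients, and we set $\omega_{\ell,t}=0$ for $t<0$. We assume
throughout that $\norm{\vo}_1<\infty$. This includes the finitely supported
vectors treated in~\cite{SPVC}, as well as the extension mentioned in a
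footnote there. For $r\geq1$, the \emph{wrap-around}
$\vho\defeq\vo(X)\bmod(X^r-1)$ has the components
\begin{align}\label{eq:wrap}
  \hat\omega_{\ell,s}\defeq\sum_{t\equiv s\ (\mathrm{mod}\ r)}\omega_{\ell,t},
  \qquad 1\leq\ell\leq L,\quad s\in\mathbb{Z}/r\mathbb{Z},
\end{align}
where the sum is taken over the reals. If $\vo\geq\mathbf{0}$, then
$\vho\geq\mathbf{0}$ and $\norm{\vho}_1=\norm{\vo}_1$.

\section{Pseudo-Codewords Under Wrapping}\label{sec:cone}

\subsection{Convolutional Codes and Their QC Versions}

Let $\Hconv(D)=\mathbf{H}_0+\mathbf{H}_1D+\cdots+\mathbf{H}_{\ms}D^{\ms}$ be a
binary $J\times L$ polynomial parity-check matrix, and let
$\HQC(X)\defeq\Hconv(X)\bmod(X^r-1)$. As in~\cite{SPVC}, we assume either that
$r\geq\ms+1$, or that every non-zero entry of $\Hconv(D)$ is a monomial, in
which case $r\geq1$ is arbitrary. In both cases no two terms of an entry
collide modulo $X^r-1$.

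Let $\setE_j$ be the set of pairs $(\ell,a)$ with $[\mathbf{H}_a]_{j,\ell}=1$.
In both codes, check $j$ at time $t$ involves the positions $(\ell,t-a)$ with
$(\ell,a)\in\setE_j$, and these positions are distinct. In the convolutional
code, positions at negative times are absent. In the QC code, time is read
modulo $r$.

\subsection{The Fundamental Cones}

\begin{definition}[see~\cite{FWK,VK}]
  The \emph{fundamental cone} $\cone(\mathbf{H})$ of a parity-check matrix
  $\mathbf{H}$ consists of the non-negative vectors for which, in every check,
  no component exceeds the sum of the others. Its elements are called
  \emph{pseudo-codewords}.\hfill$\square$
\end{definition}

Thus a non-negative $\vo$ lies in $\cone(\Hconv)$ if and only if
\begin{align}\label{eq:cone}
  2\,\omega_{\ell,t-a}\leq\sum_{(\ell',a')\in\setE_j}\omega_{\ell',t-a'}
  \qquad\text{for all $j$, all $(\ell,a)\in\setE_j$, and all $t\in\mathbb{Z}$.}
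\end{align}
(The instances with $t<a$ hold trivially.) The cone $\cone(\HQC)$ is described
by the same inequalities with $t\in\mathbb{Z}/r\mathbb{Z}$. The next statement
is~\cite[Lemma~2.13]{SPVC}, which we prove directly.

\begin{lemma}\label{lemma:cone}
  If $\vo\in\cone(\Hconv)$, then $\vho\in\cone(\HQC)$.
\end{lemma}

\begin{pr}
  Summing~\eqref{eq:cone} over all $t\equiv s\pmod r$ gives the same inequality
  for $\vho$ at time $s$.
\end{pr}

\section{One Comparison for All Pseudo-Weights}\label{sec:weights}

\subsection{The Pseudo-Weights as Integrals}

\begin{definition}[see~\cite{FKKR,VK}]
  Let $\vo$ be non-negative and non-zero, with positive components
  $\omega'_0\geq\omega'_1\geq\cdots$. Let $F$ be the piecewise linear function
  with $F(0)=0$ and slope $\omega'_k$ on $[k,k+1]$, and let $e$ be the solution
  of $F(e)=\norm{\vo}_1/2$. Then
  \begin{align*}
    \wA(\vo)\defeq\frac{\norm{\vo}_1^2}{\norm{\vo}_2^2},\quad
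    \wE(\vo)\defeq|\supp(\vo)|,\quad
    \wM(\vo)\defeq\frac{\norm{\vo}_1}{\norm{\vo}_\infty},\quad
    \wS(\vo)\defeq2e.
  \end{align*}
  The zero vector has weight $0$. For each of these weights $w$, we let
  $\wmin(\mathbf{H})$ be the infimum of $w$ over the non-zero vectors of
  $\cone(\mathbf{H})$.\footnote{For a finite matrix this equals the minimum
  over the non-zero vertices of the fundamental polytope~\cite[Sec.~6]{VK}. The
  cone form is the one with which the theorem is proved in~\cite{SPVC}.}
  \hfill$\square$
\end{definition}

All four weights are invariant under positive scaling, so we may normalize to
$\norm{\vo}_1=1$. A \emph{layout} of $\vo$ is then a partition of $[0,1)$ into
half-open intervals, in any order, with one interval of length $\omega_i$ for
each positive component $\omega_i$. We write $h(x)$ for the length of the
interval containing $x$.

\begin{lemma}\label{lemma:layout}
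  For every layout of $\vo$,
  \begin{align*}
    \wA(\vo)&=\frac{1}{\int_0^1h\dx},&
    \wE(\vo)&=\int_0^1\frac{\mathrm{d}x}{h},\\
    \wM(\vo)&=\frac{1}{\max h},&
    \wS(\vo)&=2\min_{A}\int_A\frac{\mathrm{d}x}{h},
  \end{align*}
  where $A$ ranges over the subsets of $[0,1)$ of measure $1/2$.
\end{lemma}

\begin{pr}
  The interval of $\omega_i$ contributes $\omega_i^2$ to $\int h$ and $1$ to
  $\int1/h$, and $\max h=\norm{\vo}_\infty$. This gives the first three
  formulas.

  The last right-hand side does not depend on the order of the intervals, so
  put the longest first. Then $1/h$ is non-decreasing, and the minimum is
  attained at $A=[0,1/2)=[0,F(e))$. This set consists of $\lfloor e\rfloor$
  whole intervals and a fraction $e-\lfloor e\rfloor$ of the next one, so its
  integral is $e$.
\end{pr}

\subsection{The Minimum Pseudo-Weight Bound}

We can now prove~\cite[Theorems~3.5 and~3.6]{SPVC} together.

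\begin{theorem}\label{th:main}
  Let $w$ be the AWGNC, BEC, or BSC pseudo-weight, or the max-fractional
  weight. Every $\vo(D)\in\cone(\Hconv)$ satisfies
  \begin{align*}
    w\big(\vo(X)\bmod(X^r-1)\big)\leq w\big(\vo(D)\big).
  \end{align*}
  Consequently, if $\cone(\Hconv)$ contains a non-zero vector, then
  $\wmin\big(\HQC\big)\leq\wmin\big(\Hconv\big)$.
\end{theorem}

\begin{pr}
  The case $\vo=\mathbf{0}$ is trivial, so let $\norm{\vo}_1=\norm{\vho}_1=1$.
  Take a layout of $\vho$, with length function $\hat h$, and cut the interval
  of each $\hat\omega_{\ell,s}$ into pieces whose lengths are its positive
  summands in~\eqref{eq:wrap}. The result is a layout of $\vo$ with
  $h\leq\hat h$ everywhere. Each expression in Lemma~\ref{lemma:layout} is
  non-increasing in $h$, so $w(\vho)\leq w(\vo)$.

  By Lemma~\ref{lemma:cone}, $\vho$ is a non-zero vector of $\cone(\HQC)$.
  Hence $\wmin\big(\HQC\big)\leq w(\vo)$, and we take the infimum over $\vo$.
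\end{pr}

\begin{Example}
  In Example~\ref{ex:picture}, both rows have length $26$. Half of the upper
  row is covered most cheaply by the three intervals of length $4$ and a third
  of an interval of length $3$, so $\wS(\vo)=20/3$. In the lower row, the
  interval of length $9$ and half of the interval of length $8$ suffice, so
  $\wS(\vho)=3$. The AWGNC, BEC, and max-fractional weights drop from $676/80$,
  $11$, and $26/4$ to $676/186$, $4$, and $26/9$, respectively.
\end{Example}

\begin{remark}
  The proof of $w(\vho)\leq w(\vo)$ uses only that $\vho$ is obtained by
  grouping the components of a non-negative vector and adding within each
  group. It therefore holds for every $r\geq1$. It also gives the inequality
  $w\big(\vo(X)\bmod(X^r-1)\big)\leq w\big(\vo(X)\bmod(X^{mr}-1)\big)$,
  $m\geq1$, noted in~\cite{SPVC}.
\end{remark}

\begin{remark}
  By Lemma~\ref{lemma:layout}, the weights $\wM$, $\wA$, $\wS$, and $\wE$ are,
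  respectively, the minimum, the harmonic mean, the mean of the lower half, and
  the arithmetic mean of the single function $1/h$. This also explains the
  known inequalities $\wM\leq\wA\leq\wE$ and $\wM\leq\wS\leq\wE$ of~\cite{VK}.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

We have reproved the theorem of~\cite{SPVC} that the minimum pseudo-weight of
an unwrapped convolutional code is at least that of the underlying QC code. The
four standard weights are four means of one function on the unit interval, and
wrapping lowers that function at every point. The same proof applies to any
other weight that is a non-increasing functional of $h$ and does not depend on
the order of the intervals.

\end{document}
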